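\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb C)}
\newcommand{\I}{\mathbb I}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Exceptional orbits of the Garnier system]{Exceptional finite orbits on the monodromy of the $2$-variable Garnier system: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calligaris and Mazzocco obtained $54$ exceptional finite orbits of the pure braid group on the $\SL$ character variety of the five-punctured sphere by a computer search through more than three million points. We derive their list by hand from the known classification for four punctures. We also correct the wording of the condition that characterizes the list, and two of the orbit lengths.
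\end{abstract}

\maketitle

\section{Introduction}

The Garnier system $\mathcal G_2$ governs the isomonodromic deformations of a rank two Fuchsian system with four finite poles and a pole at infinity. A branch of a solution is labelled by its monodromy matrices
$$
M_1,M_2,M_3,M_4,M_\infty\in\SL,\qquad M_1M_2M_3M_4M_\infty=\I,
$$
up to simultaneous conjugation. The braid group $B_4$ acts by the moves
$$
(M_i,M_{i+1})\mapsto(M_iM_{i+1}M_i^{-1},M_i).
$$
Its pure subgroup $P_4$ acts as the pure mapping class group of the five-punctured sphere $\Sigma_5$ and describes analytic continuation, so algebraic solutions give finite $P_4$-orbits.

Let $\mathcal U$ be the set of irreducible tuples in which none of the five matrices is $\pm\I$. Orbits in $\mathcal U$ are counted modulo the symmetry group $G$ generated by the even sign changes of the five matrices and by all mapping classes of $\Sigma_5$, including those that permute punctures or reverse orientation.

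Omitting one of $M_1,\dots,M_4$ gives the four \emph{projections} of a point of $\mathcal U$. These are monodromy data for the sixth Painlev\'e equation, and they have finite orbits if the point has. By Lisovyy and Tykhyy \cite{LT}, each projection is then of one of three kinds:
\begin{itemize}
\item[(O)] a fixed point, corresponding to Okamoto's Riccati solutions;
\item[(K)] a point of a Kitaev or Picard orbit;
\item[(E)] a point of one of the $45$ exceptional orbits.
\end{itemize}

\begin{definition}\label{df:exc}
A finite $P_4$-orbit in $\mathcal U$ is \emph{exceptional} if:
\begin{itemize}
\item[(E1)] some projection of some point is of kind E;
\item[(E2)] whenever two projections of the same point are of kind K, the two matrices $M_i,M_j$ that they share satisfy $\Tr M_iM_j=\pm2$.
\end{itemize}
\end{definition}

We prove the classification of Calligaris and Mazzocco \cite{CM} in the following form.

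\begin{theorem}\label{thm:main}
Modulo $G$ there are exactly $54$ exceptional orbits, those of Table \ref{tb:main}. The monodromy group is binary tetrahedral for one of them, binary octahedral for $11$, binary icosahedral for $41$ and infinite for one. Every finite orbit in $\mathcal U$ whose points each have at most one projection of kind K is among these $54$.
\end{theorem}

The hypothesis in the last sentence is the definition of ``exceptional'' in \cite{CM}, so that sentence is their completeness statement. Its converse is false as literally worded: orbit $54$ contains points with two Picard projections (Section \ref{ss:end}). Definition \ref{df:exc} is a weaker hypothesis for which their list is exact.

The proof has three steps. First we compare four-holed spheres that overlap in a pair of pants, always cutting along curves of trace $0$ or $\pm1$. An orbit of kind E with such a boundary trace almost always has finite monodromy, and finiteness spreads to all of $\Sigma_5$ (Section \ref{sec:finite}). Next we show that, for the finite groups that matter, the orbit is determined by the local conjugacy classes (Section \ref{sec:same}). Finally, condition (E2) is decided by multiplying permutations of at most five letters (Section \ref{sec:extract}). The classification for four punctures, recalled in Section \ref{sec:input}, was obtained with computer assistance and is also the input of \cite{CM}. No further machine computation is needed.

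Restriction to four-holed spheres is the idea of \cite{CM}, where $86{,}768$ points are matched into more than three million candidates. Tykhyy \cite{T} classified all irreducible finite orbits for five punctures, again by computer. Zariski dense finite orbits are treated by Lam, Landesman and Litt \cite{LLL}, with an enumeration by Vayalinkal \cite{V}, and by Bronstein and Maret \cite{BM}, who also compare overlapping four-holed spheres. That approach rests on the Corlette--Simpson theorem and Hodge theory, and does not list the orbits with finite monodromy. For $A_5$, James, Magaard and Shpectorov \cite{JMS} showed that full braid orbits are distinguished by the lifting invariant of Fried and Serre \cite{F}. Section \ref{sec:same} includes a direct proof of a pure braid version for five points. None of these classifications is used below.

The passage from unipotent matrices to reflections in Section \ref{ss:unip} is due to Dubrovin and Mazzocco \cite{DM}. Lemmata \ref{lm:arcs}--\ref{lm:galois} are standard; for arguments like the last two see \cite{DM,BGMW}.

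\section{Restrictions}\label{sec:restr}

Fix a point of $\mathcal U$ with finite orbit, and put $p_i=\Tr M_i$. We sometimes number the five punctures $1,\dots,5$ in a convenient order. A trace $2\cos\pi\theta$ has \emph{exponent} $\theta$. It is \emph{small} if it is $0$ or $\pm1$. A non-abelian group is \emph{dihedral} if it has an abelian subgroup of index two.

A \emph{curve} $c$ is a simple closed curve with two punctures on one side, which it \emph{encloses}. Its other side is a four-holed sphere $S_c$. Write $M_c$ and $p_c$ for the monodromy and trace of $c$. The restriction to $S_c$ has a finite orbit, whose kind we call the \emph{kind of $c$}. The four projections correspond to the curves around four disjoint arcs from $\infty$ to the other punctures.

A restriction is of kind O exactly when it is reducible or has a boundary matrix $\pm\I$ (see \cite{CL}). A curve in a four-holed sphere is \emph{regular} if both pairs of pants into which it cuts that sphere have irreducible monodromy. If $d\subset S_c$, the pair of pants between $c$ and $d$ lies in $S_d$ too. Hence
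\begin{equation}\label{eq:notO}
\text{a regular curve of $S_c$ is never of kind O.}
\end{equation}

A pure mapping class moves any two disjoint arcs from $\infty$ to two distinct punctures into standard position. So (E2) fails exactly when, for some $d$ with $p_d\ne\pm2$, the sphere $S_d$ contains two curves of kind K that enclose $\infty$ and meet twice. Equivalently, the $B_4$-orbit contains a \emph{bad tuple}:
\begin{equation}\label{eq:bad}
(C,A,B,D),\quad\text{with $(C,A,B)$ and $(A,B,D)$ of kind K and }\Tr AB\neq\pm2 .
\end{equation}

\begin{lemma}\label{lm:twoO}
At most two projections of a point of $\mathcal U$ are of kind O.
\end{lemma}

\begin{proof}
Suppose that three are. After a cyclic shift they are the three triples containing $M_1$. If one triple has product $\pm\I$, each of the others generates the whole group up to signs. So either all three are reducible or all three have product $\pm\I$. In the first case two of them fix the same eigenline of $M_1$, and the group is reducible. In the second $M_2=\pm M_3=\pm M_4$ and $M_1=\pm M_2^{-2}$, and the group is abelian.
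\end{proof}

An orbit with at most one projection of kind K at each point therefore satisfies (E1), as well as (E2). So the last sentence of Theorem \ref{thm:main} follows from the first.

\begin{lemma}\label{lm:arcs}
Let $\alpha,\beta$ be boundary components of a holed sphere, with base point on $\alpha$. The loops that follow a simple arc from $\alpha$ to $\beta$, go round $\beta$ and return generate the normal closure of $\beta$.
\end{lemma}

\begin{proof}
The normal closure is generated by the loops $\ell(\gamma)$ attached in this way to all immersed arcs $\gamma$. At the last self-crossing of $\gamma$, slide the earlier strand along the final segment and across $\beta$, obtaining $\gamma'$. Let $\gamma''$ follow $\gamma$ until it first reaches this crossing, and then the final segment. Both arcs have fewer crossings, and $\ell(\gamma)$ is the conjugate of $\ell(\gamma')$ by $\ell(\gamma'')^{\pm1}$. Conclude by induction.
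\end{proof}

\begin{lemma}\label{lm:rational}
If the five punctures have rational exponents, so has every curve.
\end{lemma}

\begin{proof}
If one side of $c$ has abelian monodromy, the eigenvalues of $M_c$ are products of eigenvalues of the $M_i$. Otherwise both sides have centralizer $\pm\I$. Some power of the Dehn twist along $c$ fixes our point, so some power of $M_c$ is a product of elements of these two centralizers.
\end{proof}

\begin{lemma}\label{lm:galois}
Suppose that all products of $N_1,\dots,N_4\in\SL$ with strictly increasing indices have rational exponents. If $\langle N_1,\dots,N_4\rangle$ has a finite irreducible subgroup $F$, then it is finite.
\end{lemma}

\begin{proof}
All traces in the group are integer polynomials in the traces of these products. So they are algebraic integers in a fixed totally real field. Conjugate $F$ into the unit quaternions and choose a basis $f_1,\dots,f_4\in F$ of the $2\times2$ matrices. A group element $g$ is determined by the numbers $\Tr gf_i$. As they are real, $g$ is a unit quaternion and $|\Tr g|\le2$. The same holds after applying any automorphism of $\mathbb C$. Hence there are finitely many traces, and finitely many $g$.
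\end{proof}

\section{Input from the four-holed sphere}\label{sec:input}

\subsection{Polyhedral types}
Let $\Gamma\subset\SL$ be a binary polyhedral group, with rotation group $A_4$, $S_4$ or $A_5$. Let $N$ be its normalizer: $N=\Gamma$, except that $N$ is octahedral when $\Gamma$ is tetrahedral.

We call the non-trivial classes of $A_5$ $2,3,a,b$. Here $a$ and $b$ have order five, and the lifts of $a$ have trace $\pm\frac{1+\sqrt5}2$. Galois conjugation exchanges $a$ and $b$ and preserves everything we consider, so \emph{all lists are given up to this exchange}. We call the non-trivial classes of $S_4\supset A_4$ $t$ (transpositions), $v$ (double transpositions), $3$ and $4$.

The \emph{standard lifts} of $3,a,b,4$ have exponents $\frac23,\frac45,\frac25,\frac14$. The \emph{type} of a tuple in $\Gamma$ with product $\I$ is the unordered list of its rotation classes. If there is no half-turn, the type also records the \emph{sign} of the product of the standard lifts, as in $3aab^+$. This is the lifting invariant. If the sphere is cut along a curve of class $3,a,b$ or $4$, the sign is the product of the signs of the two pieces. The type is invariant under $G$.

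Triples are described by Schwarz's list \cite{S}, which in this notation reads as follows.

\begin{lemma}\label{lm:schwarz}
In $A_5$ there are triples with product $1$ in any three non-trivial classes, except $2aa$ and $2bb$. The sign, where defined, is $+$ if $a$ and $b$ both occur or the triple is cyclic, and $-$ otherwise. The types $aab$, $abb$, $333^+$ are cyclic, the types $22x$ are dihedral, $233$ and $333^-$ generate $A_4$, and all others generate $A_5$. The generating triples of $S_4$ have types $34t$ and $344^-$.
\end{lemma}

By Frobenius' formula, the number of $n$-tuples with product $\I$ in conjugacy classes $x_1,\dots,x_n$ of $\Gamma$ is
\begin{equation}\label{eq:frob}
\frac{|x_1|\cdots|x_n|}{|\Gamma|}\sum_{\chi\ \mathrm{irreducible}}\frac{\chi(x_1)\cdots\chi(x_n)}{\chi(1)^{n-2}}.
\end{equation}
To count points of the character variety, we take the tuples in given $N$-classes, remove those in proper subgroups and divide by $|N|/2$.

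\subsection{The classification of Lisovyy, Tykhyy and Boalch}
For $N_1N_2N_3N_4=\I$ put $q_i=\Tr N_i=2\cos\pi\theta_i$ and $(X,Y,Z)=(\Tr N_1N_2,\Tr N_2N_3,\Tr N_1N_3)$. The latter are the traces of three curves that meet pairwise twice, one for each splitting of the boundary into two pairs. They satisfy
\begin{equation}\label{eq:fricke}
XYZ+X^2+Y^2+Z^2-\omega_XX-\omega_YY-\omega_ZZ+\omega_4=4,
\end{equation}
where $\omega_X=q_1q_2+q_3q_4$, $\omega_Y=q_2q_3+q_1q_4$, $\omega_Z=q_1q_3+q_2q_4$ and $\omega_4=\sum q_i^2+\prod q_i$.

The action on $(X,Y,Z)$ depends only on the $\omega$'s. By \cite[Proposition 10]{LT}, the exponents with the same $\omega$'s as $\theta$ are $\theta$ itself and its \emph{Okamoto transforms}
\begin{equation}\label{eq:okamoto}
\theta_i'=\epsilon_i\theta_i-\tfrac12\textstyle\sum_j\epsilon_j\theta_j,\qquad\epsilon_j=\pm1 .
\end{equation}
This is up to double transpositions and a common sign change of the $q_i$, which do not alter the projective monodromy group.

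\begin{theorem}[\cite{LT,B1,B2}]\label{thm:LT}
Up to permutations and even sign changes, the finite orbits other than fixed points are the following.

\smallskip\noindent Kind K. The Picard orbits, for which all four $\omega$'s vanish, and the Kitaev families:
\begin{itemize}
\item[II.] $(z,0,0),(z',0,0)$, with $\omega_Y=\omega_Z=0$;
\item[III.] $(1,0,0),(1,w,0),(1,0,w)$, with $\omega_X=2$ and $\omega_Y=\omega_Z=w\ne0$;
\item[IV.] $(1,1,1)$ and the permutations of $(w-2,1,1)$, with $\omega_X=\omega_Y=\omega_Z=w\neq3$.
\end{itemize}
Kind E. Up to Okamoto transforms:
\begin{itemize}
\item the $41$ polyhedral orbits marked E in Table \ref{tb:four};
\item the Klein orbit, with exponents $(\frac27,\frac27,\frac27,\frac47)$, which contains $(0,0,0)$;
\item three heptagonal orbits, with exponents $(x,x,x,\frac23)$ for $x=\frac17,\frac37,\frac57$. With $u=2\cos3\pi x$, each consists of the permutations of $(0,1,1)$, $(0,1,u)$, $(u,1,1)$, $(0,u,u)$, $(1+u-u^2,u,u)$.
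\end{itemize}
Table \ref{tb:four} lists the orbits of all quadruples of non-central elements that generate a binary polyhedral group.
\end{theorem}

\begin{table}[ht]
\caption{Polyhedral orbits for four punctures, with their lengths.}\label{tb:four}
\small\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|p{11.6cm}|}\hline
$A_4$&K&$3333^-$ (2), $3333^+$ (3), $333v$ (4)\\
&E&$33vv$ (6)\\\hline
$S_4$&K&$3344^-$ (2), $344v$ (3), $4444^+$ (4), $444t$ (4)\\
&E&$3344^+$ (6), $34tv$ (6), $334t$ (8), $44tt$ (8), $33tt$ (12), $3ttv$ (12), $4ttt$ (16)\\\hline
$A_5$&K&$aabb^-$ (2), $33aa^-$ (2), $3aab^+$ (3), $aaab^-$ (4), $2aaa$ (4)\\
&E&$aabb^+$~(5), $33ab^+$~(5), $3aab^-$~(6), $2aab$~(8), $3aaa^+$~(9), $22ab$~(10), $333a^-$~(10), $aaaa^+$~(10), $23ab$~(12), $23aa$~(12), $33ab^-$~(12), $333a^+$~(15), $33aa^+$~(15), $3333^+$~(18), $233a$~(20), $22aa$~(20), $2333$~(24), $223a$~(30), $2233$~(36), $222a$~(40), $2223$~(72)\\\hline
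\end{tabular}
\end{table}

Each length in Table \ref{tb:four} equals the count obtained from \eqref{eq:frob}. This gives:

\begin{corollary}\label{cor:four}
The generating quadruples of $\Gamma$ in four given non-central $N$-classes form at most one pure braid orbit.
\end{corollary}

An irreducible dihedral quadruple with no central entry has either two or four entries outside the abelian subgroup. It is accordingly in family II or Picard, hence of kind K.

We also need the boundary traces for kind K (compare \cite[Table 1]{T}). Up to order and signs they are
\begin{equation}\label{eq:K}
\begin{array}{ll}
\text{Picard:}&(0,0,0,0)\ \text{ or }\ (2,2,2,-2);\\
\text{III:}&(p,p,p^2-2,-1)\ \text{ with }p\ne0;\\
\text{IV:}&(p,p,p,0),\ \text{ or }\ (p,p,p,3p-p^3)\ \text{ with }p\ne\pm1 .
\end{array}
\end{equation}
Indeed, the first entry of each line has the required $\omega$'s, with $w=p^3-3p$ for III and $w=p^2$ for IV, and \eqref{eq:okamoto} only produces entries of the same line. The excluded values of $p$ give $w=0$ and $w=3$.

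Similarly, by \eqref{eq:okamoto} all boundary exponents for kind E are rational. If a denominator is divisible by $7$, then either all four are divisible by $21$, or the exponents are
\begin{equation}\label{eq:seven}
(x,x,x,2x)\quad\text{or}\quad(x,x,x,\tfrac13),\qquad x\in\{\tfrac17,\tfrac27,\tfrac37\},
\end{equation}
up to order, signs and integers.

\subsection{Curves and boundaries of small trace}

\begin{lemma}\label{lm:II}
Consider a quadruple in family II, numbered so that $Y=Z=\omega_Y=\omega_Z=0$.
\begin{itemize}
\item[(i)] If $q_1^2\ne q_2^2$, then $q_3=q_4=0$, the group is dihedral and $N_1,N_2$ commute.
\item[(ii)] If the group is not dihedral, then $q_1^2=q_2^2$ and $q_3^2=q_4^2$. If moreover $\langle N_1,N_2\rangle$ is irreducible, then $X=\pm(q_3^2-2)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i), $\omega_Y=\omega_Z=0$ gives $q_3=q_4=0$. Then $N_3$, $N_1N_3$, $N_2N_3$, $N_1N_2N_3$ have trace zero. So conjugation by $N_3$ inverts $N_1$, $N_2$ and $N_1N_2$, which proves (i).

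In (ii), this argument and its mirror image show that $q=(p,\eta p,r,-\eta r)$ with $\eta=\pm1$. By \eqref{eq:fricke}, $X$ is $\eta(p^2-2)$ or $\eta(2-r^2)$, and the first value makes $\langle N_1,N_2\rangle$ reducible.
\end{proof}

\begin{lemma}\label{lm:regular}
In families III and IV, the three curves of the point $(1,0,0)$, respectively $(1,1,1)$, are regular. Every orbit of kind E has a regular curve of small trace. The heptagonal orbits and the icosahedral orbit $3333^+$ have a regular curve of trace $\pm1$ for each of the three splittings.
\end{lemma}

\begin{proof}
A pair of pants with traces $x,y,z$ is reducible exactly when $\Delta(x,y,z)=x^2+y^2+z^2-xyz-4$ vanishes, that is, when a signed sum of the exponents is an even integer. For $X\neq\pm2$, equation \eqref{eq:fricke} can be written, as in \cite{BG},
$$
\tilde Y^2+X\tilde Y\tilde Z+\tilde Z^2=\frac{\Delta(X,q_1,q_2)\,\Delta(X,q_3,q_4)}{4-X^2},
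$$
where $\tilde Y=Y-\frac{2\omega_Y-X\omega_Z}{4-X^2}$ and $\tilde Z=Z-\frac{2\omega_Z-X\omega_Y}{4-X^2}$. So the curve of trace $X$ is regular exactly when the left side is non-zero, and Okamoto transforms do not affect this. For the curves in III and IV the left side is $w^2/3$, $w^2/4$ or $(w-3)^2/3$.

In the Klein and heptagonal orbits all curves of small trace are regular, by the criterion on exponents. For a polyhedral type, by Corollary \ref{cor:four}, it is enough to realize the type by gluing two non-abelian triples along a class of small trace.

Glue along the class $3$. By Lemma \ref{lm:schwarz} this gives every icosahedral type of kind E containing a $2$. The splittings
$$
aa|bb,\quad 3a|3b,\quad 3a|ab,\quad 3a|aa,\quad aa|aa,\quad 33|ab,\quad 33|3a,\quad 33|aa,\quad 33|33
$$
give all the others except $333a^-$. When neither triple generates $A_5$, take them in different maximal subgroups. For $S_4$ and $A_4$, pair odd classes with odd ones and even with even. Finally, $333a^-$ is obtained by gluing $33|3a$ along the class $2$.
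\end{proof}

The next lemma explains why exceptional orbits tend to have finite monodromy.

\begin{lemma}\label{lm:small}
A quadruple of kind E with a small boundary trace generates a finite group, with two exceptions. Up to order, signs and integers these are the heptagonal orbits with exponents $(x,x,x,\frac13)$, and the Okamoto transform of the icosahedral orbit $3333^+$ with exponents $(0,0,0,\frac13)$.
\end{lemma}

\begin{proof}
The Klein and heptagonal orbits are covered by \eqref{eq:seven}. Let $\theta$ be the exponents of a polyhedral type of kind E. We use $\frac12$ for half-turns and the standard exponents otherwise, adding $1$ to one of them if the sign is $-$. A transform \eqref{eq:okamoto} has a small trace only if
$$
\pm\theta_1\pm\theta_2\pm\theta_3\pm\theta_4\equiv1\ \text{ or }\ \tfrac23\pmod 2 .
$$
So the fifths must cancel, and so must the halves and quarters. In Table \ref{tb:four} this leaves $3aab^-$ and the types with exponents $(x,x,y,y)$. For $3aab^-$ the sum is then $1\pm\frac23$, which is not allowed.

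The transforms of $(x,x,y,y)$ are, up to signs, a double transposition of $\theta$ and $(0,0,x-y,x+y)$. The pairs $(x,y)$ that occur are
$$
(\tfrac45,\tfrac25),\ (\tfrac45,\tfrac45),\ (\tfrac23,\tfrac45),\ (\tfrac12,\tfrac45),\ (\tfrac12,\tfrac23),\ (\tfrac23,\tfrac14),\ (\tfrac12,\tfrac14),\ (\tfrac23,\tfrac23).
$$
Only for the last one does $x\pm y$ have denominator $2$ or $3$.
\end{proof}

\section{Finite monodromy groups}\label{sec:finite}

In this section we fix a point of an exceptional orbit.

\subsection{From four punctures to five}

\begin{proposition}\label{pr:spread}
If some curve $c$ of kind E has finite monodromy on $S_c$, the whole monodromy group is binary polyhedral.
\end{proposition}

\begin{proof}
The group of $S_c$ is polyhedral. By Table \ref{tb:four} we can choose boundary components $\alpha,\beta$ of $S_c$, one of them $c$, such that $\alpha$ is not a half-turn and their classes are not $(4,v)$. Then the normal closure of $M_\beta$ does not preserve the axis of $M_\alpha$. By Lemma \ref{lm:arcs}, $S_c$ contains a pair of pants with polyhedral monodromy, bounded by $c$, a puncture $k$ and a curve $d$.

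We claim that the two punctures enclosed by $c$ have rational exponents. They are boundary components of $S_d$, which is neither dihedral nor of kind O. The claim is clear if $S_d$ is of kind E or Picard. The traces $p_c,p_d,p_k$ have rational exponents, so for family II it follows from Lemma \ref{lm:II}(ii). For III and IV, one of $p_d,p_k$ is a non-constant entry in \eqref{eq:K}. Hence $p$ has rational exponent, and so have all the entries.

Lemmata \ref{lm:rational} and \ref{lm:galois} now show that the whole group is finite.
\end{proof}

\begin{proposition}\label{pr:parabolic}
If the monodromy group is infinite, then all five $p_i$ are $\pm2$, and some $S_c$ with $p_c=\pm1$ carries the second exception of Lemma \ref{lm:small}.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:spread}, every $S_c$ of kind E has infinite monodromy. We use the following consequence of \eqref{eq:notO} and Lemma \ref{lm:II}(i) three times.
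\begin{itemize}
\item[($*$)] Let $d$ be a regular curve of $S_c$, and $k$ the puncture between $c$ and $d$. If $p_c\ne0$ and $p_k\ne\pm p_d$, then $S_d$ is neither of kind O nor in family II.
\end{itemize}

\emph{Step 1: some curve of small trace is of kind E.} By (E1) there is a curve $c$ of kind E enclosing $\infty$. Suppose $p_c$ is not small. Choose a regular curve $d\subset S_c$ with $p_d$ small and $p_k$ not small. If $S_c$ has no small boundary trace, any curve given by Lemma \ref{lm:regular} will do. Otherwise $S_c$ is one of the exceptions of Lemma \ref{lm:small}. It then has just one small boundary trace, and Lemma \ref{lm:regular} lets us choose $k$.

If $d$ is of kind E we are done. If not, ($*$) and \eqref{eq:K} show that $S_d$ is in family III or IV. By Lemma \ref{lm:regular} it contains three regular curves of small trace meeting pairwise twice. Two of them enclose $\infty$. By \eqref{eq:notO} and (E2), one of these two is of kind E.

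From now on let $c$ be a curve of kind E with small trace. By Lemma \ref{lm:small}, $p_c=\pm1$ and the three punctures of $S_c$ have a common exponent $x$, which is $0$ or has denominator $7$. Here and below exponents are read up to sign and integers.

\emph{Step 2: $x=0$.} Suppose that $S_c$ is heptagonal, and take $d\subset S_c$ with $p_d=0$. It is regular, and $\frac12$ and $x$ are boundary exponents of $S_d$. By ($*$), Lemma \ref{lm:small} and \eqref{eq:K}, $S_d$ is in family IV with exponents $(x,x,x,\frac12)$. So all five punctures have exponent $x$.

One of the three regular curves of trace $\pm1$ in $S_d$, say $c'$, does not enclose $\infty$. The exponents $(x,x,x,\frac13)$ of $S_{c'}$ are excluded for kind K by Lemma \ref{lm:II} and \eqref{eq:K}, so $S_{c'}$ is heptagonal. The three curves of its point $(0,u,u)$ have exponents $\frac12,3x,3x$. The pairs of pants between them and $c'$ are irreducible, because exactly one exponent has denominator $3$. So these curves are not of kind O. Their spheres have exponents $(x,x,x,\frac12)$ or $(x,x,x,3x)$, so by \eqref{eq:seven} they are not of kind E. Two of them enclose $\infty$, which contradicts (E2).

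\emph{Step 3.} Take a regular curve $d\subset S_c$ with $p_d=\pm1$. Both $\pm1$ and $\pm2$ are boundary traces of $S_d$. By ($*$), Lemma \ref{lm:small} and \eqref{eq:K}, its other two boundary traces are $\pm2$. Here we use that a finite group has no non-central element of trace $\pm2$.
\end{proof}

\subsection{The orbit with infinite monodromy}\label{ss:unip}
A \emph{unipotent tuple} is a quadruple $M_1,\dots,M_4\neq\I$ of matrices of trace $2$. Write $M_i\xi=\xi+\det(\xi,\xi_i)\xi_i$, where $\xi_i\in\mathbb C^2\setminus\{0\}$ is determined up to sign. Let $g$ be the symmetric matrix with $g_{ii}=2$ and $g_{ij}=\det(\xi_i,\xi_j)$ for $i<j$. We have the Pl\"ucker relation
\begin{equation}\label{eq:pluecker}
g_{12}g_{34}-g_{13}g_{24}+g_{14}g_{23}=0 .
\end{equation}
Expanding the products gives, for $i<j<k$,
\begin{equation}\label{eq:gram}
\Tr M_iM_j=2-g_{ij}^2,\qquad \det g|_{ijk}=2(2+\Tr M_iM_jM_k),\qquad\det g=4(2+p_\infty).
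\end{equation}

Suppose that $g_{ij}=2\,n_i\cdot n_j$ for unit vectors $n_i\in\mathbb R^3$. View the $n_i$ as pure quaternions, that is, as lifts of half-turns. The left side of \eqref{eq:pluecker} is $2\Tr n_1n_2n_3n_4$, so the relation says that the product is again a half-turn. A braid move replaces $(\xi_i,\xi_{i+1})$ by $(\xi_{i+1}-g_{i,i+1}\xi_i,\,\xi_i)$. It acts on $(n_i,n_{i+1})$ by the same formula up to sign, and both moves have the same effect on $g$. We say that the unipotent tuple \emph{corresponds} to these half-turns.

\begin{proposition}\label{pr:unip}
A point of an exceptional orbit with infinite monodromy is equivalent under $G$ to a unipotent tuple that corresponds to a generating tuple of $A_5$ of type $22222$. Conversely, each such tuple of half-turns corresponds to a unique unipotent tuple up to conjugation, and its orbit is exceptional.
\end{proposition}

\begin{proof}
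By Proposition \ref{pr:parabolic} we may assume that the tuple is unipotent, $p_\infty=\pm2$ and $\Tr M_1M_2M_3=\pm1$. We may also assume that $\Tr M_1M_2$ is irrational, since the type $3333^+$ is obtained by gluing $33|33$ along $a$.

By Lemma \ref{lm:rational} and \eqref{eq:gram}, the $g_{ij}$ are real with rational exponents, and the leading $3\times3$ block of $g$ is positive definite. If $p_\infty=2$, then $\det g=16$, and Hadamard's inequality makes $g$ diagonal, which it is not. So $p_\infty=-2$ and $g$ is positive semidefinite of rank three. Thus the $n_i$ exist and span $\mathbb R^3$.

We have $\Tr n_in_j=-g_{ij}$ and $(\Tr n_in_jn_k)^2=2+\Tr M_iM_jM_k$. Also $\langle n_1,n_2\rangle$ is finite and irreducible. By Lemma \ref{lm:galois} the $n_i$ generate a finite group. As $g_{12}^2$ is irrational, it is icosahedral or dihedral. In the dihedral case some $n_i$ is orthogonal to $n_1$ and $n_2$. Then $\xi_i$ is parallel to both $\xi_1$ and $\xi_2$, contradicting $g_{12}\ne0$.

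Conversely, take half-turns of type $22222$ generating $A_5$. Their matrix $g$ satisfies \eqref{eq:pluecker} and has a non-zero off-diagonal entry in each row. So it comes from non-zero vectors $\xi_i$ that span $\mathbb C^2$ and are unique up to $\SL$. By \eqref{eq:gram}, $p_\infty=-2$. Moreover $M_\infty\ne-\I$, for otherwise all principal $3\times3$ minors of $g$ would vanish. So we get a point of $\mathcal U$ with finite orbit.

Three independent vectors among the $n_i$ are either mutually orthogonal, or are roots whose reflections generate the Coxeter group $H_3$. In the first case the projection is abelian, so of kind O. In the second it lies in one of the three icosahedral orbits of \cite{DM}, of lengths $10$, $10$, $18$, which are of kind E. The second case occurs, since some two $n_i$ are neither parallel nor orthogonal. This gives (E1). Two projections of kind K give two coplanar triples. As the $n_i$ span $\mathbb R^3$, the shared vectors are parallel, and $\Tr M_iM_j=-2$. This gives (E2).
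\end{proof}

\section{Points in the same orbit}\label{sec:same}

In this section ``class'' means $N$-conjugacy class in $\Gamma$. The non-central classes are $2$ (or $t,v$) and $\pm3,\pm a,\pm b,\pm4$, where $+$ marks the standard lift. Each is closed under inversion.

\begin{theorem}\label{thm:trans}
Let $\Gamma$ be binary octahedral or icosahedral, and fix non-central classes $x_1,\dots,x_5$. The generating tuples with $M_i\in x_i$ form at most one $P_4$-orbit. The same holds for the tetrahedral type $33vvv$. Consequently, in these cases the type determines the orbit modulo $G$.
\end{theorem}

The last sentence follows from the others, because even sign changes make all lifts standard, except for one when the sign is $-$.

A curve $c$ is \emph{good} if $M_c\ne\pm\I$ and the monodromy of $S_c$ is all of $\Gamma$. An orbit has the \emph{label} $(ij,s)$ if it has a good curve of class $s$ enclosing $i$ and $j$. We show that all orbits share a label, and that a suitable label determines the orbit. Below, $\{i,j,k,l,m\}=\{1,\dots,5\}$.

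\begin{lemma}\label{lm:labels}
\begin{itemize}
\item[(i)] If $M_k,M_l,M_m$ generate $\Gamma$, the orbit has a label $(ij,s)$ for some $s$.
\item[(ii)] Suppose the orbit has the label $(ij,s)$. If the class $u$ occurs in $x_kx_l$, and there is a generating triple in the classes $(s,u,x_m)$, then the orbit has the label $(kl,u)$.
\item[(iii)] Two orbits with a common label $(ij,s)$, $s\ne v$, coincide if the triples in the classes $(x_i,x_j,s)$ are generating, abelian, or of type $4tv$.
\item[(iv)] If $x_i=x_j=2$, two orbits with the label $(ij,a)$ coincide, provided that one of them has a curve of trace zero enclosing $i$ and $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Braid the three generators to the first three places. We are done unless $M_4M_5=\pm\I$. In that case $M_1M_2M_3=\pm\I$, so any two of these three generate, and braids permute them cyclically. We may thus assume that the rotations $M_3$ and $M_4$ do not commute. The square of a braid move replaces $M_4$ by $M_3M_4M_3^{-1}$ and fixes $M_1,M_2,M_5$. The new product $M_4M_5$ is not central.

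(ii) Glue the triples $(s,u,x_m)$ and $(u,x_k,x_l)$, and apply Corollary \ref{cor:four}. The new curve is good because its sphere contains the first triple.

(iii) By Corollary \ref{cor:four} we may assume that the two points agree on $S_c$. They then differ only in the factorization $M_c=M_iM_j$. The two factorizations are conjugate under $N$. For generating triples this holds because traces determine them up to conjugacy. Abelian ones are equal. For type $4tv$ there are $6\cdot4=24$ triples, on which $N/\pm\I$ acts freely. As $s\neq v$, the centralizer of $M_c$ in $N$ is $\langle\pm M_c\rangle$. So the points differ by a power of the Dehn twist along $c$.

(iv) Now the factorizations are conjugate under $\langle M_c\rangle$ up to changing the signs of both $M_i$ and $M_j$. When $\Tr M_iM_j=0$, this sign change is the Dehn twist along the curve enclosing $i$ and $j$. So it preserves the orbit that has such a curve.
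\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trans}]
\emph{Icosahedral types containing $a$ or $b$.} We will number the punctures so that $x_5=a$, exchanging $a$ and $b$ or changing signs if necessary. By Lemma \ref{lm:arcs} we can arrange that $M_1$ does not preserve the axis of $M_5$, so that the two generate $\Gamma$. By (i), every orbit has a label $(34,u)$.

Form a bipartite graph with the non-central classes in $x_1x_2$ on the left and those in $x_3x_4$ on the right. Join $s$ and $u$ if there is a generating triple $(s,u,a)$. By Lemma \ref{lm:schwarz} the edges are
$$
2\sim3,\quad 2\sim b,\quad 3\sim-3,\quad 3\sim-a,\quad 3\sim b,\quad a\sim-a,
$$
together with their negatives and reverses; recall that $-2=2$. A label $(34,u)$ is not an isolated vertex, by Lemma \ref{lm:arcs} applied in $S_c$ to the puncture $5$ and the boundary $c$. By (ii), labels propagate along edges. We choose the numbering so that the non-isolated vertices are connected.
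\begin{itemize}
\item If the type contains $aaa$, take $x_3=x_4=a$. The right vertices are $-3,-a,b$, and every neighbour of $-a$ or $b$ is a neighbour of $-3$.
\item If it contains neither $aaa$ nor $bbb$, but contains $2$ or $33$, let the pair $x_1,x_2$ contain $2$ or be $33$, and let the pair $x_3,x_4$ be neither $aa$ nor $bb$. Then $\pm3$ are left vertices and $2$ is a right vertex. Every right vertex is joined to $3$ or $-3$, and $2$ is joined to both.
\item The remaining types are $3aabb^\pm$. Take $x_3=x_4=b$. The right vertices are $-3,-b,a$. If the left vertices are $2,3,a,-b$, all are joined to $-3$. Otherwise they are $2,-3,-a,b$. Then $b$ is isolated and the rest form the path $-3,\,2,\,-b,\,-3,\,a,\,-a$, starting on the right.
\end{itemize}
So every orbit has the label $(34,u)$ for every non-isolated right vertex $u$. Unless $x_3=x_4=2$, one of these makes $(x_3,x_4,u)$ generating, and (iii) applies. If $x_3=x_4=2$, both $u=a$ and $u=2$ occur, and (iv) applies.

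\emph{Icosahedral types containing only $2$ and $3$.} Some three $M_i$ generate. Indeed, $60$ has four prime factors, so a minimal generating set of $A_5$ has at most four elements. If it had four, any three would generate a subgroup of prime index, namely $A_4$, and any two its Klein subgroup. Then all four would commute.

So every orbit has a label $(ij,s)$. Each product $x_kx_l$ contains $\pm3$ and at least one of $\pm a$, and it contains both of $\pm a$ if one factor is $2$. We apply (ii) as follows.
\begin{itemize}
\item If $s=2$, some $x_m$ is $\pm3$, since $2222$ does not generate. We get a label of class $\pm a$.
\item If $s$ is $\pm a$ or $\pm b$, we get a label of class $\pm3$ on any pair $kl$ disjoint from $ij$.
\item If $s=\pm3$, we get a label of class $\pm a$ on any such pair. The signs can be matched if a $2$ is present. Otherwise $S_c$ has type $3333^+$, which is $33|33$ glued along $a$.
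\end{itemize}
The disjointness graph on pairs is the Petersen graph, which is connected and has odd cycles. Hence every pair carries a label of class $3$ or $-3$, and one of class $a$ or $-a$.

If the type contains $33$, put these classes at $1,2$. Only one of $\pm a$ occurs in $x_1x_2$, and (iii) applies. Otherwise take $x_1=x_2=x_5=2$. The label $(34,\pm3)$ gives $(12,a)$. The sphere of the label $(34,\pm a)$ has type $222a$, which is $22|2a$ glued along $2$. By Corollary \ref{cor:four} it contains a curve of trace zero enclosing $1,2$, and (iv) applies.

\emph{Octahedral types.} Two or four of the classes are odd permutations. Number them so that $x_4,x_5$ are odd and $x_3$ is even, with $x_4=\pm4$ if a $4$ occurs and $x_3=v$ if a $v$ occurs. The tuple generates the quotient $S_3$, so either $x_1,x_2$ are odd, or they are even and one is $\pm3$.

Every orbit has a label $(12,\pm3)$. Suppose first that $4$ or $v$ occurs. We can make the rotation $M_1M_2$ have order three: use Lemma \ref{lm:arcs} if both factors are odd, and otherwise conjugate $M_2$ by an odd entry if necessary. The group of the other side maps onto $S_3$ and contains a $4$ or a $v$, so it is $\Gamma$. For the remaining types $333tt$ and $3tttt$, Lemma \ref{lm:arcs} makes $M_3M_4$ a $4$-cycle. The other side has type $334t$ or $4ttt$ and so generates. Now (ii) gives a label $(12,\pm3)$.

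Let $u=t$ if $x_5=\pm4$. If $x_5=t$, fix a class $u=\pm4$ in $x_3x_4$. Triples of type $34t$ exist with all signs and generate, so by (ii) every orbit has the label $(34,u)$. The triple $(x_3,x_4,u)$ has type $34t$, $344$, $44v$ or $4tv$, and (iii) applies.

\emph{Type $33vvv$.} Order the rotation classes as $3,v,3,v,v$. Any curve enclosing $1,2$ is good, of class $\pm3$. By (ii) every orbit has the label $(34,3)$, and (iii) applies.
\end{proof}

\section{Extracting the exceptional orbits}\label{sec:extract}

It remains to show that a polyhedral type is exceptional, for some choice of the class $x_\infty$ at infinity, exactly when it appears in Table \ref{tb:main}. We now work with rotations. In a tuple $(C,A,B,D)$ we put $P=AB$, so that $x_\infty$ is the class of $CPD$.

\begin{table}[ht]
\caption{The $54$ orbits. ``No.'' is the row in \cite{CM}; a second number refers to the type with $a$ and $b$ exchanged. The type $33vvv$ is tetrahedral.}\label{tb:main}
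\small\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|r|c||l|r|c||l|r|c|}\hline
Type&Length&No.&Type&Length&No.&Type&Length&No.\\\hline
$33vvv$&36&2&$aaabb^-$&40&5, 4&$22aab$&200&28, 27\\
$34tvv$&36&1&$aaaab^+$&45&7, 6&$22aaa$&240&36, 34\\
$33344^-$&40&3&$3aaab^+$&81&12, 11&$223aa$&360&41, 39\\
$44ttv$&48&8&$aaaaa^-$&96&15, 14&$223ab$&360&40\\
$3ttvv$&72&9&$33aab^+$&105&17, 18&$222aa$&480&44, 43\\
$344tt$&72&10&$3aaaa^-$&108&19, 20&$222ab$&580&45\\
$4tttv$&96&13&$33aaa^-$&144&23, 22&$2233a$&600&47, 46\\
$33ttv$&96&16&$333ab^+$&205&29&$2223a$&900&49, 48\\
$333tt$&120&21&$333aa^-$&220&32, 31&$2222a$&1200&51, 50\\
$34ttt$&144&24&$3333a^-$&300&37, 38&$22233$&1440&52\\
$ttttv$&192&26&$33333^-$&432&42&$22223$&2160&53\\
$3tttt$&216&30&$233aa$&240&35, 33&$22222$&3072&54\\\hline
\multicolumn{9}{|c|}{The unipotent orbit of Proposition \ref{pr:unip}: length $192$, No.~25}\\\hline
\end{tabular}
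\end{table}

\subsection{Types outside the list}
The other tetrahedral types are $33333^\pm$, $333vv$ and $3333v$. The first fails (E1), since the only tetrahedral type of kind E is $33vv$. In $333vv$ the three elements of order three are conjugate in $A_4$. We get a bad tuple, with both triples of type $333v$, by taking $A,B$ in the classes $3,3$ if $x_\infty=3$, and $3,v$ if $x_\infty=v$. In $3333v$ each of the two $A_4$-classes of order three occurs twice. Take $A,B$ in the same one, not commuting (Lemma \ref{lm:arcs}). Both triples then have type $3333$ or $333v$, so the tuple is bad.

The other octahedral types are
$$
4444v,\ 444tv,\ 34444^\pm,\ 3444t,\ 33344^+,\ 3334t,\ 3344v,\ 334tv,\ 344vv .
$$
By \eqref{eq:frob} there are only twelve tuples of standard lifts of type $aaaaa^+$, and these are the constant ones. The remaining icosahedral types are
\begin{gather*}
aaaab^-,\ aaabb^+,\ 3aaaa^+,\ 3aaab^-,\ 3aabb^\pm,\ 33aaa^+,\ 33aab^-,\ 333aa^+,\ 333ab^-,\ 3333a^+,\\
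33333^+,\ 2aaaa,\ 2aaab,\ 2aabb,\ 23aaa,\ 23aab,\ 233ab,\ 2333a,\ 23333,\ 22333 .
\end{gather*}
By Theorem \ref{thm:trans}, one bad tuple for each type and each choice of $x_\infty$ is enough to exclude them. Tables \ref{tb:A5} and \ref{tb:S4} supply all of these, up to the exchange of $a$ and $b$.

In the tables the left factor of a product acts first. The cycle $(1\,i\,j\,k\,l)$ is in class $b$ when $ijkl$ is an even permutation of $2345$. A row stands for the tuples $(C,A,B,P^kDP^{-k})$, $k\in\mathbb Z$. It gives the classes of these four elements and values of $x_\infty$ that occur, with the sign of the tuple as a superscript. In the starred rows all non-trivial values are listed.

The kinds are read from Table \ref{tb:four}, and the signs from Lemma \ref{lm:schwarz}, by cutting along $P$ and one of $CP$, $PD$, $DC$. For example, in the first row $CP=(145)$. So $(C,A,B)$ is glued from $aab^+$ and $33b^-$, and has type $33aa^-$, of kind K. For $k=0$ we get $CPD=(14532)$, of class $a$. The third triple is $33a^-$, so the tuple has type $33aaa^+$.

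The last row of Table \ref{tb:S4} is the only one where $P$ is a half-turn. There $CA$ and $BD$ are transpositions. So the standard lifts satisfy $\Tr CA^2=-\Tr C$ and $\Tr B^2D=-\Tr D$, and both triples have type $3344^-$.

\begin{table}[ht]
\caption{Bad tuples in $A_5$.}\label{tb:A5}
\footnotesize\renewcommand{\arraystretch}{1.15}
\begin{tabular}[t]{|l|l|l|l|}\hline
$C$&$D$&Classes&$x_\infty$\\\hline
\multicolumn{4}{|c|}{$P=(12345)$, $A=B=P^3$}\\\hline
(132)&(132)&$33aa$&$a^+,3^+$ $\ *$\\
(132)&(15234)&$3aaa$&$a^+,b^-,3^+$\\
(132)&(13)(24)&$23aa$&$a,b$\\
(132)&(12534)&$3aab$&$a^-,b^+,2$\\
(15234)&(15234)&$aaaa$&$b^-,3^+,2$ $\ *$\\
(15234)&(13)(24)&$2aaa$&$a,3$\\
(15234)&(25)(34)&$2aaa$&$b$\\
(15234)&(12534)&$aaab$&$a^-,3^-,2$\\
(12534)&(12534)&$aabb$&$b^+,3^+$\\
(12534)&(13)(24)&$2aab$&$a,3$\\\hline
\multicolumn{4}{|c|}{$P=(123)$, $A$ and $B$ of class $a$}\\\hline
(145)&(12354)&$3aaa$&$3^+,2$ $\ *$\\
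(145)&(13524)&$3aaa$&$a^+,3^+$ $\ *$\\
(145)&(12345)&$3aab$&$b^-$\\
(145)&(145)&$33aa$&$b^-$\\
(13524)&(13524)&$aaaa$&$b^-,3^+$ $\ *$\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|l|l|l|l|}\hline
$C$&$D$&Classes&$x_\infty$\\\hline
\multicolumn{4}{|c|}{$P=(12345)$, $A=P^2$, $B=P^{-1}$}\\\hline
(15423)&(123)&$3aab$&$3^-$\\
(123)&(123)&$33ab$&$a^-,3^-$\\
(15423)&(15423)&$aaab$&$b^+$\\
(15423)&(12534)&$aabb$&$3^-,2$\\
(123)&(25)(34)&$23ab$&$b,3$\\
(15423)&(25)(34)&$2aab$&$b$\\\hline
\multicolumn{4}{|c|}{$P=(123)$, $A=B=P^{-1}$}\\\hline
(12435)&(12534)&$33ab$&$2$\\
(12435)&(142)&$333a$&$a^+,b^-,3^+$\\
(12435)&(124)&$333a$&$2$\\
(12435)&(12)(34)&$233a$&$b,3$\\
(142)&(152)&$3333$&$a^+,3^+$\\
(142)&(125)&$3333$&$2$\\
(142)&(12)(35)&$2333$&$a,2$\\
(142)&(12)(45)&$2333$&$3$\\
(12)(34)&(12)(45)&$2233$&$3$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Bad tuples in $S_4$.}\label{tb:S4}
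\footnotesize\renewcommand{\arraystretch}{1.15}
\begin{tabular}[t]{|l|l|l|l|}\hline
$C$&$D$&Classes&$x_\infty$\\\hline
\multicolumn{4}{|c|}{$P=(123)$, $A$ and $B$ of class $4$}\\\hline
(1234)&(1234)&$4444$&$3^-$\\
(1324)&(1324)&$4444$&$3^+,v$\\
(1234)&(12)(34)&$444v$&$4,t$\\
(12)(34)&(12)(34)&$44vv$&$3$\\
(14)&(1234)&$444t$&$3,v$\\
(14)&(12)(34)&$44tv$&$4$\\
(14)&(123)&$344t$&$4$\\
(124)&(12)(34)&$344v$&$v$\\
(123)&(12)(34)&$344v$&$3$\\
(124)&(1234)&$3444$&$4^-,t$\\
(123)&(1324)&$3444$&$4^+$\\
(123)&(124)&$3344$&$3^+$\\\hline
\end{tabular}\quad
\begin{tabular}[t]{|l|l|l|l|}\hline
$C$&$D$&Classes&$x_\infty$\\\hline
\multicolumn{4}{|c|}{$P=(123)$, $A=B=P^{-1}$}\\\hline
(1234)&(142)&$3334$&$4^+,t$\\
(1234)&(12)&$334t$&$3,v$\\
(1234)&(12)(34)&$334v$&$4,t$\\
(142)&(12)&$333t$&$4$\\
(12)&(12)(34)&$33tv$&$4$\\\hline
\multicolumn{4}{|c|}{$P=(1234)$, $A=P^{-1}$, $B=P^2$}\\\hline
(13)&(123)&$34tv$&$3$\\
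(12)(34)&(123)&$34vv$&$4$\\\hline
\multicolumn{4}{|c|}{$A=B=(1234)$}\\\hline
(132)&(142)&$3344$&$v$\\\hline
\end{tabular}
\end{table}

\subsection{Types in the list}
For each type in Table \ref{tb:main} we name a class $x_\infty$ for which there is no bad tuple.

By Table \ref{tb:four}, the non-dihedral triples of kind K in $S_4$ have classes $444$, $44t$, $44v$, $344$, $334$, $34v$, $333$ or $33v$. Those in $A_5$ either lie in an $A_4$, with classes $333$ or $233$, or are in the following list. The arrow points to the class of the product, with the sign of the quadruple.
\begin{gather*}
aaa\to b^-,2;\qquad aab\to a^-,b^-,3^+;\qquad 3aa\to 3^-,b^+;\\
3ab\to a^+,b^+;\qquad 33a\to a^-;\qquad 2aa\to a .
\end{gather*}
The product of a projection, the omitted matrix and $M_\infty$ form a \emph{complementary triple}. By Lemma \ref{lm:schwarz} this often fails to exist, or gives the whole tuple the wrong sign.

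\smallskip
\emph{(a) Only dihedral projections can be of kind K.} The two triples of a bad tuple would lie in different maximal dihedral subgroups. These meet in a group of order at most two, or in the normal Klein subgroup of $S_4$. So $P=1$ unless $A$ and $B$ are both of class $v$.

This settles the octahedral types other than $34tvv$ and $33344^-$: choose $x_\infty$ so that the other four classes are $4ttv$, $3ttv$, $34tt$, $4ttt$, $33tt$ or $tttt$. It also settles the icosahedral types containing $22$: leave $222x$, $223a$ or $22ab$, or, for the type $22aaa$, leave $22aa$. In the last case $2aa\to a$ is impossible, since the complementary triple would be $2aa$.

\smallskip
\emph{(b) At most one projection can be of kind K.}
\begin{itemize}
\item For $33vvv$ take $x_\infty=3$. The triples $3vv$ are of kind E.
\item For $34tvv$ take $x_\infty=v$. The triples $34t$ and $3tv$ are not of kind K. Neither is $4tv$, whose product has order three.
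\item For $33344^-$ take $x_\infty=4$. A triple $334$ of kind K has type $3344^-$ and complementary triple $344^-$, which gives the wrong sign.
\item For $233aa$ take $x_\infty=a$. The triples $23a$ are not of kind K, and $33a\to a$ has no complementary triple.
\item For $3aaaa^-$, $33aaa^-$ and $333aa^-$ take $x_\infty=a$. For $333ab^+$ take $x_\infty=b$, and for $3333a^-$ take $x_\infty=3$. In each case every triple $3aa$ or $33a$ of kind K gives the wrong sign.
\end{itemize}

\smallskip
\emph{(c) The type $aaaaa^-$, and the type $aaabb^-$ with $x_\infty=b$.} Existence and sign force the omitted matrix to be of class $a$ and the complementary triple to be cyclic. So in a bad tuple $C$, $D$ and $P$ are powers of $M_\infty$. For $aaaaa^-$ we get $C=D=M_\infty$, so $P$ is of class $b$. For $aaabb^-$ the classes of $A,B$ are $a,b$. In both cases the triple formed by $A,B,P$ is cyclic too, and the tuple does not generate.

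\smallskip
\emph{(d) The types $aaaab^+$, $33aab^+$ and $3aaab^+$, with $x_\infty=b$.} If $\langle C,P\rangle=A_5$, the classes of $C$ and $CP$ determine $C$ up to conjugation by powers of $P$, as in Lemma \ref{lm:labels}(iii). The same holds for $D$. So the starred rows of Table \ref{tb:A5} cover all tuples with their classes of $A,B,P,C,CP,D,PD$. None of these rows contains $b^+$, and we reduce to them.

For $aaaab^+$ the sign excludes $aaa\to b$. So $CP$ and $PD$ are half-turns, and $P$ is of class $b$ or $3$. These are the two starred rows $aaaa$.

For $33aab^+$ the sign leaves only $3aa\to3^-$. So $A,B$ are of class $a$, and $C,D,CP,PD$ are of class $3$. Either $P$ is of class $b$, which is the starred row $33aa$, or $C=P=D$ and $M_\infty=1$.

For $3aaab^+$ the sign leaves $3aa\to b^+$ and $aaa\to b,2$. If $C$ and $D$ are both of class $a$, the complementary triples are cyclic and give $C=D=M_\infty^{-2}$. Then $P$ is of class $a$, and $(C,A,B)$ has type $3aab^-$, of kind E. So by symmetry $C$ is of class $3$. The type $3aab^+$ of $(C,A,B)$ forces $P$ to be of class $3$, and we are in one of the two starred rows $3aaa$.

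\smallskip
\emph{(e) The type $33333^-$.} The two triples of a bad tuple generate different subgroups $A_4$. These meet in a group of order three, so $A=B$. If $CP$ were a half-turn, the complementary triple $233$ would put $D$ in the unique $A_4$ containing $CP$, which is the first one. So $CP$ has order three. The tuple is then glued from $333^+$, $333^-$ and $333^-$, and its sign is $+$.

\smallskip
This proves (E2) in all cases. Suppose that (E1) fails for one of these orbits. By Lemma \ref{lm:twoO} and (E2), after braiding we have $M_1M_2=1$. As $M_3M_4\neq1$, one of $(M_1,M_3,M_4)$ and $(M_2,M_3,M_4)$ is of kind O. Both generate the group, so $M_1=(M_3M_4)^{\pm1}$ and $M_3,M_4$ generate. Braids conjugate the cancelling pair $M_1,M_2$ by $M_3$ or by $M_4$ while fixing $M_3$ and $M_4$. So every conjugate of $M_1$ is $(M_3M_4)^{\pm1}$. This is impossible, since every non-trivial class has at least three elements.

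\subsection{End of the proof}\label{ss:end}
By Section \ref{sec:finite}, an exceptional orbit has polyhedral monodromy or is given by Proposition \ref{pr:unip}. In the first case we have shown that its type is one of the $53$ in Table \ref{tb:main}. By Theorem \ref{thm:trans} each of these types gives one orbit modulo $G$, and different types are inequivalent. In the second case, Theorem \ref{thm:trans} for the type $22222$ shows that there is exactly one orbit.

By Theorem \ref{thm:trans} again, the length of a polyhedral orbit is the count obtained from \eqref{eq:frob}. After division by $|N|/2$, the corrections for proper subgroups are as follows, and vanish for the other types:
\begin{gather*}
44ttv:\ 52-4,\qquad 4tttv:\ 112-16,\qquad 333tt:\ 128-8,\qquad ttttv:\ 208-16,\\
3tttt:\ 288-72,\qquad aaaab^+:\ \tfrac{229}5-\tfrac45,\qquad 33333^-:\ 552-120,\\
22aab:\ 208-8,\qquad 22aaa:\ 248-8,\qquad 2222a:\ 1400-200,\\
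22233:\ 1512-72,\qquad 22223:\ 2232-72,\qquad 22222:\ 3152-80 .
\end{gather*}
In particular all $53$ types occur. The unipotent orbit forgets the signs of the four lifts $n_i$, so its length is $3072/16=192$. This proves Theorem \ref{thm:main}.\qed

\medskip
The traces and lengths agree with the table in the 2017 arXiv version of \cite{CM}, except that it prints the lengths $480$ and $2160$ in rows $42$ and $52$.

The exemption of $\Tr M_iM_j=\pm2$ in (E2) cannot be dropped. Take $A=B=(12)(35)$, $C=(12)(34)$ and $D=(13)(24)$. This tuple generates $A_5$ and has type $22222$, so it lies in orbit $54$. Both $(C,A,B)$ and $(A,B,D)$ are Picard. As all five classes are equal, no other choice of $\infty$ avoids this.

\section{Outlook}

Theorem \ref{thm:trans} does not use Definition \ref{df:exc}, so it classifies all octahedral and icosahedral orbits in $\mathcal U$. The only step above that still depends on a computer is Theorem \ref{thm:LT}. A proof of that theorem by hand would make the whole classification independent of machine computation.

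\end{document}
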